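# The degree threshold for approximating the ferromagnetic Potts partition function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldberg and Jerrum proved that the random-cluster partition function is #BIS-hard to approximate for all real $q>2$ and $\gamma>0$. We find the degree $\Delta_c(q,\gamma)$ at which this hardness begins on graphs of large constant girth. Above $\Delta_c$ the problem is as hard as on arbitrary graphs, and below $\Delta_c$ it has an FPRAS. On all simple graphs we locate the threshold up to an additive $O_q(\log\Delta_c)$.

## 1. Known and new results

Fix reals $q>2$ and $\gamma>0$ that are efficiently approximable in the sense of [8], for example rational. The problem $\mathrm{Tutte}(q,\gamma)$ is to approximate
$$Z(G)=\sum_{F\subseteq E(G)}q^{\kappa(F)}\gamma^{|F|},$$
where $\kappa(F)$ is the number of components of $(V(G),F)$. For integer $q$ this is the Potts partition function at inverse temperature $\beta=\log(1+\gamma)$. Put
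$$a=1+\gamma,\qquad b=1+\frac{\gamma}{q-1},\qquad s=\sqrt{a/b},\qquad \Delta_c=\frac{\log(q-1)}{\log s}>2 .$$
For $\Delta\ge3$, the condition $\Delta>\Delta_c$ says that $\beta$ exceeds the order–disorder threshold
$$\beta_o(q,\Delta)=\log\frac{q-2}{(q-1)^{1-2/\Delta}-1}.$$

**Known hardness.** Goldberg and Jerrum [8] proved $\#\mathrm{BIS}\le_{\rm AP}\mathrm{Tutte}(q,\gamma)$ for all $q>2$ and $\gamma>0$, using graphs of unbounded degree. Galanis, Štefankovič, Vigoda and Yang [7] proved #BIS-hardness on bipartite graphs of maximum degree $\Delta>\Delta_c$ when $q$ is an integer.

**Known algorithms.** For worst-case graphs of maximum degree $\Delta$, Carlson et al. [4], improving on work including [2, 3], gave an FPTAS for $\beta\le(1-\epsilon)\beta_o$. They need both $q$ and $\Delta$ to be large in terms of $\epsilon$. Random regular graphs are tractable at all temperatures when $q$ is large [10]. The recent algorithms of Narang [13] (regular graphs of girth $g$, low temperature) and of Liu and Yin [12] (all temperatures) take time $\exp(O(ne^{-g}))$ and $\exp(\widetilde O(n^{1/3}))$ on bounded-degree graphs. To my knowledge, for no fixed $q>2$ was a polynomial-time algorithm known to match the hardness of [7], even as the degree or the girth tends to infinity.

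**Theorem 1 (exact threshold).** Let $q>2$, $\gamma>0$ and $\Delta\ge3$.

1. If $\Delta>\Delta_c$, then for every $g$ the restriction of $\mathrm{Tutte}(q,\gamma)$ to bipartite graphs of maximum degree at most $\Delta$ and girth at least $g$ is AP-equivalent to the unrestricted problem. In particular it is #BIS-hard.
2. If $\Delta<\Delta_c$, there is a constant $g=g(q,\gamma,\Delta)$ such that $\mathrm{Tutte}(q,\gamma)$ has an FPRAS on all graphs of maximum degree at most $\Delta$ and girth at least $g$.

**Theorem 2 (no girth assumption).** For every $q>2$ there is a constant $K_q$ such that $\mathrm{Tutte}(q,\gamma)$ has an FPRAS:

1. on all simple graphs of maximum degree at most $\Delta$, if $\Delta\le\Delta_c-K_q\log\Delta_c$;
2. on all graphs of maximum degree at most $\Delta$, if $a^{\Delta/2}+a^{(\Delta-1)/2}\le q$.

Theorem 1(1) strengthens the hardness theorems of both [8] and [7]. Theorem 1(2) shows that its degree bound is optimal unless #BIS has an FPRAS. The algorithm works beyond the uniqueness threshold of the $\Delta$-regular tree, which lies below $\beta_o$ [7].

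Theorem 2(1) reaches $\beta\le(1-O_q(\log\Delta/\Delta))\beta_o$ for every fixed $q>2$, including $q=3$. Theorem 2(2) reaches $e^\beta\le(1-o(1))e^{\beta_o}$ as $q\to\infty$, for every fixed $\Delta\ge3$.

I do not settle the case $\Delta=\Delta_c$, the window left by Theorem 2 for graphs with short cycles, or whether $\mathrm{Tutte}(q,\gamma)$ reduces to #BIS.

The main new idea is Lemma 4. It proves exponential tails for cluster sizes by comparing each cluster with the same cluster in a slightly tilted Ising model.

## 2. Preliminaries

Graphs may have parallel edges. A loop contributes a factor $a$, so we delete loops from inputs. Our algorithms need real numbers only to inverse-polynomial relative precision, and we do not discuss rounding further.

### The random-cluster measure

Let $\mu_H(F)=q^{\kappa(F)}\gamma^{|F|}/Z(H)$. Edges of $F$ are *open*, $C_v$ is the vertex set of the open component of $v$, and $u\leftrightarrow v$ means $u\in C_v$. Put $p=\gamma/(q+\gamma)$ and $\alpha=\gamma/(1+\gamma)$. We use these standard facts [9, Chapter 3].

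* Given all other edges, an edge is open with probability $p$ or $\alpha$.
* Increasing events are positively correlated (FKG).
* The law of a set of edges, given the other edges, is stochastically increasing in the conditioning. It lies between the free law (other edges deleted) and the wired law (all vertices incident to other edges identified).

For an edge $e=uv$ of $H$, summing over the state of $e$ gives
$$\frac{Z(H)}{Z(H-e)}=\Big(1+\frac\gamma q\Big)\Big(1+(q-1)p\,\mu_{H-e}(u\leftrightarrow v)\Big).\tag{1}$$

### An auxiliary Ising model

We use the rank-two approximation of Bencs, Borbényi and Csikvári [1], with vertex activities $z_v>0$. Write $z^R=\prod_{v\in R}z_v$, and let $e(R)$ count the edges inside $R$. Define
$$\begin{aligned}Y(H,z)&=\sum_{R\subseteq V}z^R(q-1)^{|V\setminus R|}a^{e(R)}b^{e(V\setminus R)}\\&=\sum_{F\subseteq E}\gamma^{|F|}\prod_{(C,F_C)}\big(z^C+(q-1)^{|C|-|F_C|}\big).\end{aligned}\tag{2}$$
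The product runs over the components of $(V,F)$, and the second line follows by expanding $a$ and $b$.

Call vertices in $R$ *red* and the others *grey*, and let $\nu_{H,z}$ be the law of $R$. With red as $+1$, this is an Ising model with coupling $\frac14\log(ab)>0$. Its field at $v$ is
$$\tfrac12\big(\log z_v-(\Delta_c-\deg v)\log s\big).\tag{3}$$
As observed in [1], for $z=1$ the field changes sign at degree $\Delta_c$.

We use *Griffiths' inequalities* [6, Chapter 3]: if all couplings and fields are nonnegative, then each $\mathbb E\prod_{v\in A}\sigma_v$ is nonnegative and is nondecreasing in every coupling and field. After flipping all spins, they also apply when all fields are nonpositive.

Let $\xi_v=1$ if $v$ is red, and $\xi_v=-1/(q-1)$ otherwise. The weight of an edge $e=uv$ in (2) is $1+\gamma/q+\gamma(1-1/q)\xi_u\xi_v$. Hence
$$\frac{Y(H,z)}{Y(H-e,z)}=\Big(1+\frac\gamma q\Big)\Big(1+(q-1)p\,\mathbb E_{\nu_{H-e,z}}[\xi_u\xi_v]\Big).\tag{4}$$

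Define
$$y_v=\log\frac{(q-1)\,\nu(v\text{ red})}{\nu(v\text{ grey})},\qquad \rho(y)=\frac{e^y-1}{e^y+q-1},\qquad f(y)=\log\frac{ae^y+q-1}{e^y+q-1+\gamma}.$$
Then $\mathbb E\xi_v=\rho(y_v)$. With $y_*=(\Delta_c-1)\log s$ we have
$$f(y)=\log s+\log\frac{\sqrt{ab}\,e^{y-y_*}+1}{e^{y-y_*}+\sqrt{ab}}.$$
So $f$ increases from $-\log b$ to $\log a$, is strictly convex to the left of $y_*$, and is strictly concave to the right. Also $f(0)=0$, $f'(0)=p$ and $f(y_*)=\log s$.

If $H$ is simple and $v$ has neighbours $u_1,\dots,u_d$, Weitz's recursion [15] reads
$$y_v(H,z)=\log z_v+\sum_{i=1}^d f\big(y_{u_i}(H-v,z^{(i)})\big).\tag{5}$$
Here $z^{(i)}$ multiplies the activity of $u_j$ by $a$ for $j<i$, and by $1/b$ for $j>i$. To verify (5), let
$$Q_i=\mathbb E_{\nu_{H-v,z}}\Big[\prod_{j\le i}a^{\mathbf 1[u_j\text{ red}]}\prod_{j>i}b^{\mathbf 1[u_j\text{ grey}]}\Big].$$
Then $e^{y_v}=z_vQ_d/Q_0$, and $\log(Q_i/Q_{i-1})$ is the $i$th summand. On a tree the changes of activity have no effect. By (3), a leaf with zero Ising field has the value $y_*$ in the tree recursion.

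## 3. Exponential tails give an FPRAS

The following argument is in the spirit of annealing with weak Poincaré inequalities [11]. It needs no bound on the worst-case mixing time.

**Proposition 3.** Let $\mathcal G$ be a class of graphs of maximum degree at most $\Delta$, closed under subgraphs. Suppose there are constants $A$ and $\vartheta<1$ with $\mu_H(|C_v|=k)\le A\vartheta^k$ for all $H\in\mathcal G$, all $v$ and all $k$. Then $Z$ has an FPRAS on $\mathcal G$.

*Proof.* Let $H\in\mathcal G$ have $m$ edges and fix an edge $e=uv$. Put $\mu=\mu_H$ and $\mu^0=\mu(\cdot\mid e\text{ closed})=\mu_{H-e}$.

Couple $\omega^0\sim\mu^0$ and $\omega\sim\mu$ as follows. Reveal $e$, and then keep revealing edges that touch the known part of $C_u(\omega)$. By monotonicity we can maintain $\omega^0\subseteq\omega$. At the end, all edges leaving $C=C_u(\omega)$ are closed in both configurations. Both have conditional law $\mu_{H-C}$ on the remaining edges, and we make them equal there. Thus they differ only on edges inside $C$.

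Let $P$ be the heat-bath chain for $\mu$, which resamples a uniformly random edge. It is self-adjoint on $L^2(\mu)$ with spectrum in $[0,1]$. Let $\varphi=d\mu^0/d\mu$ and $U=P^{2T}\varphi$. Both functions take values in $[0,a]$, and
$$\chi^2(\mu^0P^T\,\|\,\mu)=\langle\varphi,P^{2T}\varphi\rangle-1=\mathbb E[U(\omega^0)-U(\omega)].\tag{6}$$

By the spectral theorem,
$$\langle U,(I-P)U\rangle\le a^2\max_{0\le x\le1}x^{4T}(1-x)\le a^2/T.$$
Let $c_0=\min(p,1-\alpha)$, and let $\nabla_{e'}U$ be the change in $U$ when the edge $e'$ is flipped. Each flip has transition probability at least $c_0/m$. Therefore
$$\mathbb E_\mu|\nabla_{e'}U|\le a\sqrt{2m/(c_0T)}\qquad\text{for every }e'.$$

Let $D\ni u$ be a connected set of at most $L$ vertices. There are at most $L\Delta^{2L}$ such sets. Given all other edges, each configuration of the edges inside $D$ has probability at least $c_0^{\Delta L}$. So the oscillation of $U$ over these configurations has $\mu$-expectation at most
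$$\Delta L\,c_0^{-\Delta L}\,a\sqrt{2m/(c_0T)}.$$
On the event $C=D$, this oscillation bounds $|U(\omega^0)-U(\omega)|$. Summing over $D$ in (6) gives, for a constant $K$,
$$\chi^2(\mu^0P^T\,\|\,\mu)\le \frac{aA\vartheta^L}{1-\vartheta}+K^L\sqrt{m/T}.$$

Taking $L=O(\log(1/\delta))$ and $T=m\cdot\mathrm{poly}(1/\delta)$ makes the total variation distance at most $\delta$.

Now add the edges of the input graph one at a time, obtaining $H_0,H_1,\dots,H_m$, and run the chain for $T$ steps after each addition. Errors add, so this samples each $\mu_{H_i}$ within distance $m\delta$. Such samples estimate each ratio
$$Z(H_{i-1})/Z(H_i)=\mu_{H_i}(e_i\text{ closed})\ge1/a$$
to relative error $O(\epsilon/m)$ in polynomial time. Finally, $Z(H_0)=q^{|V|}$. ∎

## 4. Exponential tails below the threshold

For $C\ni v$, let $W(C)$ be the sum of $\gamma^{|F|}$ over connected spanning subgraphs $(C,F)$ of $G[C]$. Let $m(C)\le\Delta|C|$ be the number of edges touching $C$. By (1),
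$$\mu_G(C_v=C)=qW(C)\frac{Z(G-C)}{Z(G)}\le q^{1-|C|}\Big(1+\frac\gamma q\Big)^{-m(C)}W(C).\tag{7}$$

### 4.1 Comparison with a tilted model

**Lemma 4.** Let $G$ have maximum degree at most $\Delta$, and give every vertex activity $z=e^h$. Let $\eta\ge0$, and suppose that $\mathbb E_{\nu_{H-e,z}}[\xi_u\xi_v]\le\eta$ for every subgraph $H$ of $G$ and every edge $e=uv$ of $H$. Then
$$\mu_G(|C_v|=k)\le q\vartheta^k,\qquad\text{where}\quad \vartheta=e^{\gamma\Delta\eta}\,\frac{1+(q-1)e^{-h}}q .$$

*Proof.* Let $|C|=k$. Build $G$ from $G-C$ by adding $k$ isolated vertices and then $m(C)$ edges. Since $(q-1)p\le\gamma$, equation (4) gives
$$\frac{Y(G,z)}{Y(G-C,z)}\le(z+q-1)^k\Big(1+\frac\gamma q\Big)^{m(C)}e^{\gamma\Delta\eta k}.$$
Together with (7), this yields
$$\mu_G(C_v=C)\le q\vartheta^k\cdot\frac{z^kW(C)\,Y(G-C,z)}{Y(G,z)}.$$
By the second line of (2), the last fraction sums to at most 1 over all $C\ni v$. ∎

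The tilt gains a term of order $h$ in $\log\vartheta$. It remains to make $\eta$ much smaller than $h$.

### 4.2 Contraction

Consider a rooted tree of depth at most $\ell$ in which each node has at most $\Delta-1$ children. A *$\zeta$-labelling* assigns labels $y_w\in[-\infty,y_*]$ to the nodes at depth $\ell$. At every other node it satisfies
$$y_w=\zeta_w+\sum_{w'\text{ child of }w}f(y_{w'})\qquad\text{for some real }\zeta_w\le\zeta.$$

**Lemma 5.** Fix $q>2$ and $\gamma_0>0$. There is $K=K(q,\gamma_0)\ge3$ with the following property. Suppose $\gamma\le\gamma_0$, $\Delta<\Delta_c$,
$$0<\zeta\le\min\{1,\gamma(\Delta_c-\Delta)\}/K\qquad\text{and}\qquad\ell\ge K\log(1/\zeta).$$
Then:

* $\zeta\le(\Delta_c-\Delta)\log s$;
* the root label of any $\zeta$-labelling is at most $K\zeta$;
* two $\zeta$-labellings of the same tree with $|\zeta_w-\zeta'_w|\le d$ for all $w$ have root labels differing by at most $Kd+\zeta^2$.

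*Proof.* Put $\Phi=(\Delta_c-1)f$, so that $\Phi(0)=0$ and $\Phi(y_*)=y_*$. As $\gamma\to0$,
$$\gamma\Delta_c\to\lambda:=\frac{2(q-1)\log(q-1)}{q-2},\qquad y_*\to\log(q-1),\qquad\Phi\to\lambda\rho .$$
The last convergence is locally uniform, together with derivatives. The limit $\lambda\rho$ is strictly convex on $[0,\log(q-1)]$.

By compactness, the following hold uniformly for $0<\gamma\le\gamma_0$. The numbers $\gamma\Delta_c$, $y_*$ and $y_*/2-\Phi(y_*/2)$ lie between positive constants, and $\Phi''$ is bounded on $[0,y_*]$. In particular $\log s=\Omega(\gamma)$, which gives the first claim.

The function $y-\Phi(y)$ is concave on $(-\infty,y_*]$ and vanishes at $0$ and $y_*$. So there is $c=c(q,\gamma_0)\in(0,1)$ with
$$\Phi(y)\le y-c\min(y,y_*-y)\ \ \text{on }[0,y_*],\qquad \Phi'(y)\le1-c\ \ \text{for }y\le c.\tag{8}$$
For the second inequality, the first bounds $\Phi'(0)$ away from 1. We then use convexity for $y\le0$, use the bound on $\Phi''$ for $y\ge0$, and decrease $c$.

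Let
$$\Psi(y)=\zeta+(\Delta-1)f(y)=\zeta+\Phi(y)-(\Delta_c-\Delta)f(y).$$
Since $f$ is increasing and is nonnegative on $[0,\infty)$, every label at depth $\ell-j$ is at most the iterate $\Psi^j(y_*)$. Take $K$ large.

* On $[y_*/2,y_*]$ we have $f(y)\ge py_*/2$, so $(\Delta_c-\Delta)f(y)\ge2\zeta$. By (8), $y_*-\Psi(y)\ge\zeta+(1+c)(y_*-y)$.
* On $[0,y_*/2]$ we have $\Psi(y)\le\zeta+(1-c)y\le y_*/2$.

Hence $\Psi^j(y_*)\le2\zeta/c\le c$ for all $j\ge j_0$, where $1\le j_0=O(\log(1/\zeta))$. This proves the second claim.

Let $D_i$ be the largest difference between the two labellings at depth $i$. The range of $f$ gives $D_{\ell-j_0}\le d+\Delta\log(ab)=d+O(1)$. For $i<\ell-j_0$, inequality (8) gives $D_i\le d+(1-c)D_{i+1}$. The third claim follows. ∎

We connect the two lemmas as follows. Take $z=e^h$ with $0<h\le\zeta$, and consider this condition.

> $(*)$ For every subgraph $H$ and every edge $e=uv$ of $H$, the values of $y_v$ under $\nu=\nu_{H-e,z}$ and under $\nu(\cdot\mid u\text{ grey})$ both lie between the root labels of two labellings as in Lemma 5.

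In the second line of (2), given $F$, each component is red with probability at least $1/q$. So $\mathbb E\xi_v\ge0$. Under $(*)$ we get $0\le\mathbb E\xi_v=\rho(y_v)\le y_v\le K\zeta$, and the same holds for $u$.

The probability that $v$ is red is a $\frac14$-Lipschitz function of $y_v$. Hence
$$\operatorname{Cov}(\xi_u,\xi_v)=\Big(\frac q{q-1}\Big)^2\nu(u\text{ grey})\big[\nu(v\text{ red})-\nu(v\text{ red}\mid u\text{ grey})\big]\le Kd+\zeta^2 .$$
So Lemma 4 applies with $\eta=(K^2+1)\zeta^2+Kd$. Since $\gamma\Delta=O(1)$, condition $(*)$ implies
$$\log\vartheta\le-(1-1/q)h+O(\zeta^2+d),\tag{9}$$
with a constant depending only on $q$ and $\gamma_0$.

### 4.3 Proof of Theorem 1(2)

Take $\gamma_0=\gamma$. Let $h=\zeta$ be a small constant allowed by Lemma 5, and put $\ell=\lceil K\log(1/h)\rceil$ and $g=2\ell+2$.

Let $H$ have maximum degree at most $\Delta$ and girth at least $g$, and let $e=uv$ be an edge. In $H-e$, the ball of radius $\ell$ around $v$ induces a tree that does not contain $u$. Each node of this tree has at most $\Delta-1$ children.

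All fields (3) are nonpositive. This stays true when we condition on $u$ being grey, which sets the field at $u$ to $-\infty$. By Griffiths' inequalities, with or without this conditioning:

* $y_v$ can only decrease if we make every vertex at depth $\ell$ grey;
* $y_v$ can only increase if we delete the couplings outside the tree and set the fields at depth $\ell$ to zero.

The resulting bounds are the root labels of two labellings with $\zeta_w=h$ at every node. Their labels at depth $\ell$ are $-\infty$ and $y_*$ respectively. So $(*)$ holds with $d=0$.

By (9), $\log\vartheta\le-(1-1/q)h+O(h^2)$, which is negative for small $h$. Proposition 3 completes the proof. ∎

### 4.4 Proof of Theorem 2(1)

The number $\Delta_c$ exceeds 2 and decreases with $\gamma$. So a large $K_q$ makes the statement vacuous unless $\gamma$ is below any prescribed constant depending on $q$. We may therefore assume that $\gamma$ is small. Take $\gamma_0=1$ and set
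$$\Lambda=\log(1/\gamma),\qquad\ell=\lceil K\Lambda\rceil,\qquad h=\gamma\Lambda,\qquad\zeta=h+(\ell+1)\gamma=O(\gamma\Lambda).$$
Since $\Delta_c=\Theta(1/\gamma)$, the hypotheses of Lemma 5 hold when $K_q$ is large.

Let $H$ be simple and let $e=uv$ be an edge. In $H-e$, conditioning on $u$ being red or grey amounts to deleting $u$ and multiplying its neighbours' activities by $a$ or $1/b$ respectively. In both cases expand $y_v$ by (5) to depth $\ell$, with the same ordering of neighbours. The two recursion trees have the same shape, and each node has at most $\Delta-1$ children.

Because $H$ is simple, each vertex deletion increases any log-activity by at most $\log a\le\gamma$. So all log-activities in all systems that occur are at most $\zeta$. Corresponding log-activities in the two expansions differ by at most $d=\log(ab)\le2\gamma$.

A node at depth $\ell$ represents a vertex $w$ of degree at most $\Delta-1$ in one of these systems. Even after multiplying its activity by $s$, all fields (3) are nonpositive. In that modified system $w$ is red with probability at most $1/2$, by Griffiths' inequalities. Thus $y_w+\log s\le\log(q-1)$, that is, $y_w\le y_*$.

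The two expansions are therefore $\zeta$-labellings. The unconditioned $y_v$ lies between their root labels, so $(*)$ holds. By (9),
$$\log\vartheta\le-(1-1/q)\gamma\Lambda+O(\gamma^2\Lambda^2+\gamma),$$
which is negative for small $\gamma$. Apply Proposition 3. ∎

### 4.5 Proof of Theorem 2(2)

We bound the sum of (7) directly. Explore a connected subgraph $(C,F)$ from $v$ by repeatedly testing the first untested edge of $G$ from a discovered vertex to an undiscovered one. The record of answers determines $C$, and the possible records form a prefix-free set.

Suppose $|C|=k$. Then $k-1$ tests succeed, some number $j$ fail, and some number $i$ of edges inside $C$ are never tested. Counting degrees gives $2(k-1)+2i+j\le\Delta k$. The subgraphs with this record contribute to (7) at most
$$p^{k-1}(1-p)^ja^i\le a^{\Delta/2}P_1^{k-1}P_0^{\,j},\qquad P_1=pa^{(\Delta-2)/2},\quad P_0=(1-p)a^{-1/2}.$$

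Put $\vartheta=P_0+P_1$. The inequality $\vartheta<1$ is equivalent to $(\sqrt a+1)(a^{(\Delta-1)/2}-1)<q+\gamma$, which follows from the hypothesis. The numbers $(P_1/\vartheta)^{k-1}(P_0/\vartheta)^j$ sum to at most 1 over a prefix-free set. Hence $\mu_G(|C_v|=k)\le a^{\Delta/2}\vartheta^{k-1}$, and Proposition 3 applies. ∎

## 5. Hardness above the threshold

Fix $\Delta>\Delta_c$ and $g$. Constants in this section depend only on $q,\gamma,\Delta,g$, and the small constant $c>0$ may change between uses.

As in [14, 7], the gadget is a random bipartite graph. The moment calculations of [7] concern spin configurations and need integer $q$. We use convexity and monotonicity instead.

### 5.1 The ordered fixed point

Now let $\Psi=(\Delta-1)f$. On $[y_*,\infty]$ this map is increasing, concave and bounded, and $\Psi(y_*)>y_*$. So it has a unique fixed point $y_+>y_*$. Concavity gives
$$|\Psi(y)-y_+|\le\frac{y_+-\Psi(y_*)}{y_+-y_*}\,|y-y_+|\qquad(y\ge y_*).$$
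Thus $\Psi^r(y_*)$ and $\Psi^r(\infty)$ are both $y_++O(e^{-cr})$, locally uniformly in the parameters. Also $\Psi'(y_+)<1$. Hence $\theta=\rho(y_+)\in(0,1)$ is smooth in $(q,\gamma)$ and is efficiently approximable.

An isolated edge of weight $e^y-1$ is open with probability $\rho(y)$. In series with an edge of weight $\gamma$, it acts as an edge of weight $e^{f(y)}-1$. In parallel composition the values of $y$ add. So in the complete $(\Delta-1)$-ary tree of depth $r$ with its leaves identified, the root is joined to the leaves with probability
$$\theta_r=\rho(\Psi^r(\infty)),\qquad 0\le\theta_r-\theta=O(e^{-cr}).$$

Say that $x$ *has an $r$-tree* if the edges incident to vertices at distance less than $r$ from $x$ form a complete $(\Delta-1)$-ary tree of depth $r$ rooted at $x$. Let $A_x$ be the event that an open path in this tree joins $x$ to depth $r$. Comparison with the wired law gives
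$$\mu(A_x\mid\text{all edges outside the tree})\le\theta_r.\tag{10}$$

Call an edge $e=uv$ of $H$ *$r$-good* if $u$ and $v$ have vertex-disjoint $r$-trees in $H-e$. For such an edge, (10) gives $\mu_{H-e}(u\leftrightarrow v)\le\theta_r^2$. This bound is nearly attained on average.

**Lemma 6.** Let $H_0$ be a loopless $\Delta$-regular graph with $M$ edges. Let $H$ be a spanning subgraph with at least $(1-\delta)M$ edges that are $r$-good in $H$. Then
$$\sum_{e=uv\ r\text{-good}}\big(\theta_r^2-\mu_{H-e}(u\leftrightarrow v)\big)=O\big(M\sqrt{\delta+e^{-cr}}\big).$$

*Proof.* Write $\epsilon_0=\delta+e^{-cr}$ and $Y(\cdot)=Y(\cdot,1)$. Choose $\tau_0>0$ so that $\Delta>\Delta_c$ still holds at edge weight $\gamma e^{-\tau_0}$. Steps 1 and 2 hold uniformly for edge weights in $[\gamma e^{-\tau_0},\gamma]$.

*Step 1: $\log Z(H)=\log Y(H_0)+O(M\epsilon_0)$.* In (2), a tree component has factor $q$. A component containing a cycle has a factor between 1 and $q$. By Jensen's inequality,
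$$0\le\log Z(H)-\log Y(H)\le\log q\cdot\mathbb E_{\mu_H}[\text{number of components with a cycle}].$$

At most $M/k$ components have more than $k$ vertices, and at most $\delta M$ contain an edge that is not good. Any other component with a cycle has a good edge $uv$ on an open cycle, with $|C_u|\le k$.

That cycle follows the tree path $P_w$ from $v$ to some vertex $w$ at depth $r$. So $P_w$ is open and the following event $E_w$ occurs: $w$ is joined to $u$ without using edges of $P_w$, and the component of $u$ in $\omega\cup P_w$ has at most $k$ vertices.

The event $E_w$ does not depend on the edges of $P_w$. So $\mu_H(P_w\text{ open},E_w)\le\alpha^r\mu_H(E_w)$. Also $E_w$ implies $w\in C_u$ and $|C_u|\le k$, so $\sum_w\mu_H(E_w)\le k$.

The expected number of components with a cycle is therefore at most $M(1/k+\delta+k\alpha^r)$. Take $k=\alpha^{-r/2}$. Finally, $0\le\log Y(H_0)-\log Y(H)\le\delta M\log a$.

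*Step 2: the derivative of $\log Y(H_0)$.* Put
$$J_\gamma(x)=1-\frac1{(1+\gamma/q)(1+(q-1)px)}.$$
We claim that
$$\frac{\partial\log Y(H_0)}{\partial\log\gamma}=\sum_e\Big(1-\frac{Y(H_0-e)}{Y(H_0)}\Big)=M\big(J_\gamma(\theta^2)+O(\epsilon_0)\big).$$
The first equality follows from (2). The summand for $e=uv$ is the $\nu_{H_0,1}$-expectation of a bounded function of the colours of $u$ and $v$.

An edge that is good in $H$ is good in $H_0$, and all fields (3) in $H_0$ are positive. We apply Griffiths' inequalities as in [5]. They place $\mathbb E\sigma_u$, $\mathbb E\sigma_v$ and $\mathbb E\sigma_u\sigma_v$ between their values on the tree formed by $e$ and its two $r$-trees, with leaf labels $y_*$ or $\infty$.

In both cases the two $r$-trees have root labels $y_++O(e^{-cr})$. The three moments determine the joint law of the two colours. So by (4) the summand is $J_\gamma(\theta^2)+O(e^{-cr})$. The remaining edges contribute $O(\delta M)$.

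*Step 3: convexity.* The function $\log Z(H)$ is convex in $\log\gamma$. By (1), its derivative is $\sum_eJ_\gamma(\mu_{H-e}(u\leftrightarrow v))$. This is at least the slope of the secant from $\log\gamma-\tau$ to $\log\gamma$. For $\tau\le\tau_0$, Steps 1 and 2 and the smoothness of $\theta$ give
$$\sum_{e=uv\in E(H)}J_\gamma\big(\mu_{H-e}(u\leftrightarrow v)\big)\ge M\big(J_\gamma(\theta^2)-O(\tau+\epsilon_0/\tau)\big).$$
Take $\tau=\sqrt{\epsilon_0}$; if this exceeds $\tau_0$, the lemma is trivial. The result follows because $J_\gamma'$ lies between positive constants on $[0,1]$ and $\theta_r-\theta=O(\epsilon_0)$. ∎

### 5.2 The gadget

For a graph with positive edge weights $\gamma_e$, define $Z$ with $\prod_{e\in F}\gamma_e$ in place of $\gamma^{|F|}$. Put
$$\bar Z(H)=\frac{Z(H)}{q^{|V(H)|}\prod_e(1+\gamma_e/q)}.$$
This is the expectation of $q^{\text{cycle rank}}$ when edges are open independently with probabilities $\gamma_e/(q+\gamma_e)$.

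Let $S$ be the star with $t$ leaves, called terminals, and with edge weights $q\theta/(1-\theta)$. Then $\bar Z(S)=1$, and under $\mu_S$ the edges are open independently with probability $\theta$.

**Lemma 7.** Given $t$ and $\epsilon\in(0,1)$, a randomised algorithm running in time $\mathrm{poly}(t/\epsilon)$ produces, with probability at least $0.99$, a graph $\Gamma$ with these properties.

* $\Gamma$ is bipartite, with maximum degree at most $\Delta$, girth at least $g$, and all edge weights $\gamma$.
* It has $t$ terminals of degree $\Delta-1$, all on the same side.
* For every positively weighted graph $O$ that meets $\Gamma$ exactly in the terminals,
$$e^{-\epsilon}\le\frac{\bar Z(\Gamma\cup O)}{\bar Z(\Gamma)\,\bar Z(S\cup O)}\le e^{\epsilon}.$$

*Proof.* Choose a large constant $K_1$ and then a large integer constant $K_2$. Set
$$D=\lceil K_1t/\epsilon\rceil,\qquad N=D^{K_2},\qquad r=\Big\lfloor\frac{\log N}{20\log\Delta}\Big\rfloor.$$
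We may assume $r\ge g$ and $D\le N^{1/10}$.

*Construction.* Form $H_0$ on $N+N$ vertices by matching $\Delta N$ left half-edges to $\Delta N$ right half-edges uniformly at random. Choose $D$ distinct edges $e_i=x_ix_i'$ uniformly at random, with $x_i$ on the left, and delete them to get $H_1$. Delete every edge on a cycle of $H_1$ of length less than $g$ to get $\Gamma$. The terminals are $x_1,\dots,x_t$.

For $i\le t$, obtain $\Gamma_i$ from $\Gamma$ by deleting all edges incident to vertices at distance less than $r$ from some $x_k$ with $k\le t$ and $k\ne i$.

Expose neighbourhoods one half-edge at a time. A given edge of $H_0$ fails to be $2r$-good with probability $O(\Delta^{4r}/N)=O(N^{-4/5})$. The same bound holds for the probability that the $2r$-neighbourhoods of two chosen edges meet. So with probability $1-O(D^2N^{-4/5})$,
$$\text{the }2D\text{ vertices }x_i,x_i'\text{ have vertex-disjoint }r\text{-trees in }\Gamma.\tag{11}$$

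*Two-point estimates.* We claim that for all $i\le t$ and $j\le D$,
$$\mathbb E\big(\theta^2-\mu_{\Gamma_i}(x_i\leftrightarrow x_j')\big)_+=O(N^{-c}).\tag{12}$$
Given $H_1$ and the ordered list of free left half-edges, their pairing with the free right half-edges is uniform. The graph $\Gamma_i$ does not depend on this pairing. So it suffices to treat $j=i$.

Obtain $H$ from $H_0$ by deleting all edges on cycles of length less than $g$, and all edges incident to vertices within distance $r$ of some $x_k$ with $k\le D$ and $k\ne i$. Then $H-e_i\subseteq\Gamma_i$, so
$$\mu_{\Gamma_i}(x_i\leftrightarrow x_i')\ge\mu_{H-e_i}(x_i\leftrightarrow x_i').$$

An edge that is $2r$-good in $H_0$, and is at distance more than $2r$ from all these $x_k$, is $r$-good in $H$. So the fraction $\delta$ of edges of $H_0$ that are not $r$-good edges of $H$ satisfies $\mathbb E\delta=O(N^{-1/2})$.

The graph $H$ is determined by $H_0$ and the edges $e_k$ with $k\ne i$. Given these, $e_i$ is uniform on at least half of the edges of $H_0$. Lemma 6 and Jensen's inequality now give (12).

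Take $K_2$ large and apply Markov's inequality. With probability at least $0.99$, property (11) holds and
$$\theta_r\le\theta+D^{-3},\qquad\mu_{\Gamma_i}(x_i\leftrightarrow x_j')\ge\theta^2-D^{-3}\quad(i\le t,\ j\le D).\tag{13}$$
Fix such a $\Gamma$.

*A common component.* The event $x_i\leftrightarrow x_j'$ implies both $A_{x_i}$ and $A_{x_j'}$. So (10) and (13) give, under $\mu_{\Gamma_i}$,
$$\mu(A_{x_i}),\ \mu(A_{x_j'})\ge\theta-O(D^{-3}),\qquad\mu\big(A_{x_i}\cap A_{x_j'}\cap\{x_i\not\leftrightarrow x_j'\}\big)=O(D^{-3}).\tag{14}$$

Let $X$ count the indices $j\le D$ for which $A_{x_j'}$ occurs. By (10), these indicators can be coupled below independent Bernoulli$(\theta_r)$ variables, under either $\mu_\Gamma$ or $\mu_{\Gamma_i}$. In the latter case, (14) shows that the two sequences agree except with probability $O(D^{-2})$. Chernoff's bound gives
$$\mu_\Gamma(X>4\theta D/3)\le e^{-cD},\qquad\mu_{\Gamma_i}(X\le2\theta D/3)=O(D^{-2}).$$

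Let $B_i$ be the increasing event that open edges of $\Gamma_i$ join $x_i$ to more than $2\theta D/3$ of the vertices $x_j'$. By (14) and the last bound,
$$\mu_\Gamma(B_i)\ge\mu_{\Gamma_i}(B_i)\ge\theta-O(D^{-2}).$$

Let $\pi$ be the partition of the terminals into open components. For $I\subseteq[t]$, let $\pi_I$ put the terminals indexed by $I$ in one block and leave the others as singletons. Let $\mathcal E_I$ be the event that:

* $B_i$ holds for all $i\in I$;
* $A_{x_i}$ fails for all $i\in[t]\setminus I$;
* $X\le4\theta D/3$.

These events are disjoint, since $B_i\subseteq A_{x_i}$. On $\mathcal E_I$, any two terminals indexed by $I$ are joined to a common $x_j'$, so $\pi=\pi_I$.

The event $\bigcap_{i\in I}B_i$ does not depend on the trees of the other terminals. So FKG and (10) give
$$\mu_\Gamma(\mathcal E_I)\ge(\theta-O(D^{-2}))^{|I|}(1-\theta_r)^{t-|I|}-e^{-cD}\ge e^{-\epsilon}\theta^{|I|}(1-\theta)^{t-|I|}.\tag{15}$$
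The last step holds for large $K_1$, because $D\ge K_1t/\epsilon$.

*Gluing.* Let $O/\pi$ be $O$ with each block of $\pi$ identified to one vertex, keeping loops. Put $\psi(\pi)=q^{-|\pi|}Z(O/\pi)$. Counting components gives
$$\frac{Z(\Gamma\cup O)}{Z(\Gamma)}=\mathbb E_{\mu_\Gamma}\psi(\pi),\qquad\frac{Z(S\cup O)}{Z(S)}=\sum_{I\subseteq[t]}\theta^{|I|}(1-\theta)^{t-|I|}\psi(\pi_I).$$
The ratio of these two quantities is the ratio in the lemma. The lower bound follows from (15).

For the upper bound, merging two blocks reduces $Z(O/\pi)$ by a factor of at most $q$. So $\psi$ is nondecreasing under coarsening. The partition $\pi$ refines $\pi_{I^*}$, where $I^*=\{i\le t:A_{x_i}\text{ occurs}\}$. By (10), $I^*$ is dominated by an independent $\theta_r$-random subset of $[t]$. The ratio is therefore at most $(\theta_r/\theta)^t\le e^\epsilon$. ∎

### 5.3 Proof of Theorem 1(1)

The restricted problem trivially reduces to the unrestricted one. For the converse, let $G$ be a loopless graph with $n$ vertices and $m\ge1$ edges, and let $\epsilon\in(0,1)$ be the required accuracy.

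Choose an even $k\ge g$, with $k=O(1+\log(m/\epsilon))$, such that
$$w=\frac{q\theta^2p^k}{1-\theta^2p^k}$$
is of order $\epsilon/m$ and is at most a small constant times $\epsilon/m$. Choose an integer $L=O(m/\epsilon)$ with $|L\log(1+w)-\log a|\le w$.

Let $G'$ be $G$ with each edge replaced by $L$ parallel edges of weight $w$. Each bundle acts as one edge of weight $(1+w)^L-1=\gamma e^{O(w)}$. Hence
$$|\log Z(G')-\log Z(G)|\le\epsilon/10 .$$

Take $\Gamma$ from Lemma 7, with $t=Lm$ and accuracy $\epsilon/(10n)$. Build $\widehat G$ from one copy of $\Gamma$ for each vertex of $G$. For each edge of $G$, join the two corresponding copies by $L$ new paths of length $k$, using each terminal at most once. All edges have weight $\gamma$.

The graph $\widehat G$ has polynomial size, maximum degree at most $\Delta$ and girth at least $g$. It is bipartite because $k$ is even and all terminals lie on the same side. If the random construction yields a graph outside this class, the reduction aborts.

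Use Lemma 7 to replace the $n$ copies of $\Gamma$ by stars, one at a time. Unused star edges are pendant and do not affect $\bar Z$. Each connecting path, together with its two star edges, is fully open under independent percolation with probability $\theta^2p^k=w/(q+w)$. It therefore affects the cycle rank exactly as one edge of weight $w$ does. Thus
$$\big|\log\bar Z(\widehat G)-n\log\bar Z(\Gamma)-\log\bar Z(G')\big|\le\epsilon/10 .$$

Use the oracle to estimate $Z(\widehat G)$ with accuracy $\epsilon/10$ and $Z(\Gamma)$ with accuracy $\epsilon/(10n)$. Taking medians makes each estimate fail with probability at most $0.01$. The normalising factors in $\bar Z$ are efficiently approximable. So we obtain $Z(G)$ within a factor $e^{\pm\epsilon}$ with probability at least $3/4$.

This is an AP-reduction from the unrestricted problem. The #BIS-hardness follows from [8, Theorem 1]. ∎
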